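\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{model}[theorem]{Model}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BBC}{\mathrm{BBC}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{For small cluster weights, the bunkbed conjecture holds only at $q=2,3,4$}
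\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bunkbed conjecture asserts that, in a random subgraph of $G\Box K_2$, a vertex is at least as likely to be connected to the copy of $v$ in its own layer as to the copy in the other layer. For percolation it was disproved on hypergraphs by Hollom, and then on graphs by Gladkov, Pak and Zimin. For the random-cluster model with cluster weight $q$, it was known to be false for $0.56<q<1.43$ and true for $q=2$.

We settle the problem, for both graphs and hypergraphs, throughout the range $0\le q<3+\sqrt3\approx4.73$: whatever the edge weight, the conjecture is true if and only if $q\in\{2,3,4\}$. The case $q=0$ disproves a conjecture of Ayyer, Linusson and Ravichandran on the arboreal gas. We also show that the conjecture is true whenever $q$ is a sum of two powers of two.
\end{abstract}

\maketitle

\section{Introduction}

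Kasteleyn's bunkbed conjecture (see \cite[Remark 5]{BK}) stood for almost forty years. The first counterexamples were found by Hollom \cite{H}, for its generalisations to site percolation, hypergraphs and digraphs, and his hypergraph led soon afterwards to a disproof of the original statement \cite{GPZ}. On the other hand, the analogous inequality for the Ising model is a theorem \cite{Hag}. Percolation and the Ising model belong to a single one-parameter family, and we ask where in this family the inequality survives.

We begin with the definitions, and then discuss what was known. All graphs and hypergraphs are finite.

\begin{definition}[Bunkbed graph]
Let $G$ be a graph or hypergraph. Its \emph{bunkbed} $\tilde G$ consists of two disjoint copies of $G$, in which the copies of a vertex $x$ are written $x^{(0)}$ and $x^{(1)}$, together with a \emph{vertical edge} $x^{(0)}x^{(1)}$ for every vertex $x$ of $G$.
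\end{definition}

If $A$ is a set of edges of a hypergraph with vertex set $V$, and $(V,A)$ has $k(A)$ components, then we write $\nu(A)=\sum_{e\in A}(|e|-1)-|V|+k(A)$. For graphs this is the cycle rank.

\begin{model}[The random-cluster model]\label{model:rc}
Let $q\ge0$ and $\beta>0$. A set $A\subseteq E(\tilde G)$ is retained with probability proportional to $\beta^{|A|}q^{\nu(A)}$, where $0^0=1$.
\end{model}

For a graph and $q>0$, this is the usual random-cluster measure with $p/(1-p)=q\beta$. Thus $q=1$ is bond percolation, and an integer $q\ge2$ corresponds to the $q$-state Potts model. At $q=0$ we obtain a weighted random forest, known as the \emph{arboreal gas}.

\begin{definition}[Bunkbed conjecture with cluster weight $q$]
We write $\BBC(q,\beta,G)$ for the statement that, in Model~\ref{model:rc}, all $u,v\in V(G)$ satisfy
\[
\mathbb{P}(u^{(0)}\leftrightarrow v^{(0)})\ge\mathbb{P}(u^{(0)}\leftrightarrow v^{(1)}).
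\]
\end{definition}

In this notation, the hypergraph part of the main theorem of \cite{H} says that $\BBC(1,1,G)$ fails for some hypergraph $G$, and Gladkov, Pak and Zimin \cite{GPZ} showed that $G$ can be a graph. The directed counterexamples were strengthened by Przyby{\l}owski \cite{Prz}. Ayyer, Linusson and Ravichandran \cite{ALR} asked for which parameters the random-cluster inequality holds on all graphs. By following the example of \cite{GPZ} as $q$ varies, they found counterexamples for $0.56<q<1.43$, and they conjectured that there are none for the arboreal gas. To our knowledge, the only cluster weight at which the inequality was known for all graphs is $q=2$, due to H\"aggstr\"om \cite{Hag}.

Our main result answers the question completely for $q<3+\sqrt3$.

\begin{theorem}\label{thm:main}
Let $0\le q<3+\sqrt3$ and $\beta>0$. If $q\notin\{2,3,4\}$, then $\BBC(q,\beta,G)$ is false for some connected simple graph $G$. If $q\in\{2,3,4\}$, then $\BBC(q,\beta,G)$ is true for every graph and every hypergraph $G$.
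\end{theorem}

In particular, the arboreal gas conjecture is false for every $\beta$, and H\"aggstr\"om's value $q=2$ is an isolated point of validity. The positive half of Theorem~\ref{thm:main} is a special case of the following.

\begin{theorem}\label{thm:positive}
Let $q=2^a+2^b$ for integers $a,b\ge0$. Then $\BBC(q,\beta,G)$ is true for every $\beta>0$ and every hypergraph $G$. This remains so if the edges of $\tilde G$ have arbitrary non-negative weights, provided that the two copies of each edge of $G$ have the same weight.
\end{theorem}

This covers $q=2,3,4,5,6,8,9,10,12,\dots$. The values $q\ge3+\sqrt3$ which are not of this form remain open.

\subsection{Paper overview}
Section~\ref{sec:prelims} introduces a spin representation and attaches a polynomial to every word. In Section~\ref{sec:reduction} we turn a word whose polynomial takes a suitable negative value into a counterexample. Section~\ref{sec:constructions} gives explicit words for $0\le q<2$. For $q>2$ we use Euler circuits of random $4$-regular graphs, which are analysed in Section~\ref{sec:regular}. Theorem~\ref{thm:positive} is proved in Section~\ref{sec:positive}, which depends only on Lemma~\ref{lem:spins}, and Section~\ref{sec:conclusion} lists open problems.

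\section{Terminology and preliminary results}\label{sec:prelims}

Given $G$, vertices $u,v$, and edge weights $\beta_e$ which agree in the two bunks, put
\[
\Delta=\sum_{A\subseteq E(\tilde G)}q^{\nu(A)}\prod_{e\in A}\beta_e\,
\bigl(\one[u^{(0)}\leftrightarrow v^{(0)}]-\one[u^{(0)}\leftrightarrow v^{(1)}]\bigr).
\]
The bunkbed inequality says that $\Delta\ge0$. As $\Delta$ is a polynomial in $q$, identities for it need only be proved for large integers $q$. We use this principle throughout.

When $q\ge2$ is an integer, let $\sigma$ assign independent uniform colours from $[q]$ to the vertices, and let $\delta_e$ be the indicator that $e$ is monochromatic. For $f\colon[q]\to\R$ define $f_\pm(c,c')=f(c)\pm f(c')$, and abbreviate $f_\pm(\sigma_{x^{(0)}},\sigma_{x^{(1)}})$ to $f_\pm(x)$. The next lemma is the standard Fortuin--Kasteleyn expansion.

\begin{lemma}\label{lem:spins}
For every integer $q\ge2$ and every $f\colon[q]\to\R$,
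\[
2\Var(f)\,\Delta=\E\Bigl[f_-(u)f_-(v)\prod_{e\in E(\tilde G)}\bigl(1+\beta_eq^{|e|-1}\delta_e\bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
We may assume that $f$ has mean zero. Expand the product as a sum over sets $A$. All edges of $A$ are monochromatic with probability $q^{k(A)-|V|}$. Given this, $f(\sigma_x)f(\sigma_y)$ has mean $\Var(f)$ if $x\leftrightarrow y$ in $A$, and mean zero otherwise. The symmetry between the bunks gives the factor $2$.
\end{proof}

Let $\mathcal V$ be the space of mean-zero functions on $[q]$, with the inner product given by the uniform probability measure. For a colour $c$ let $\vec c=q\one_c-1\in\mathcal V$, so that $\ip{\vec c}{f}=f(c)$ and $\ip{\vec c}{\vec d}=q\one[c=d]-1$. Define $K_cf=\ip{\vec c}{f}\vec c$, and note that $K_c^2=(q-1)K_c$.

The \emph{flow polynomial} of a multigraph $H$ is
\begin{equation}\label{eq:flow}
F_H(q)=\sum_{A\subseteq E(H)}(-1)^{|E(H)\setminus A|}q^{\nu(A)}=\E\prod_{e\in E(H)}(q\delta_e-1),
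\end{equation}
the second expression being valid for positive integers $q$. If $H$ has an edge then $F_H(1)=0$, so $\bar F_H(q)=F_H(q)/(q-1)$ is a polynomial.

\begin{definition}[Words]
Let $w=w_1\dots w_k$ be a word in an alphabet $T$. Let $H(w)$ be the multigraph with edges $w_1w_2,w_2w_3,\dots,w_kw_1$, loops being allowed. Writing $w_U$ for the subword on the positions in $U$, put
\[
W_w(q,z)=1+\sum_{\varnothing\ne U\subseteq[k]}z^{|U|}\bar F_{H(w_U)}(q).
\]
\end{definition}

Every connected Eulerian multigraph with an edge is $H(w)$ for some $w$. The trace of a product of operators $K_c$ is the cyclic product of the corresponding inner products. Hence, colouring $T$ at random, \eqref{eq:flow} gives
\begin{equation}\label{eq:trace}
(q-1)W_w(q,z)=\E\tr\prod_{i=1}^k\bigl(I+zK_{\sigma_{w_i}}\bigr)\qquad\text{for integers }q\ge2.
\end{equation}

\section{From words to graphs}\label{sec:reduction}

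All our counterexamples come from the following criterion.

\begin{proposition}\label{prop:criterion}
Let $w$ be a word, and suppose that either
\begin{enumerate}
\item[(i)] $q\ge1$ and $\bar F_{H(w)}(q)<0$, or
\item[(ii)] $0\le q<1$ and $W_w\bigl(q,\frac1{1-q}\bigr)<0$.
\end{enumerate}
Then, for every $\beta>0$, there is a connected simple graph $G$ for which $\BBC(q,\beta,G)$ is false.
\end{proposition}

Let $T$ be the set of letters of $w=w_1\dots w_k$, and let $r,n\ge1$. Take a path from $u$ to $v$ with $(kr+1)n$ edges, and mark every $n$th internal vertex. Add the elements of $T$ as new vertices. Join the first $r$ marked vertices to $w_1$, the next $r$ to $w_2$, and so on, and call the result $G(w,r,n)$. This shape generalises the example in \cite{GPZ}, which is a path attached by fans to three posts. As in \cite{H}, we first treat a conditioned model and then remove the conditioning.

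\subsection{The conditioned model}
Identify $x^{(0)}$ with $x^{(1)}$ for each $x\in T$, discarding the vertical edge between them, and give all other edges weight $\beta$. Let $\Delta^T_{r,n}$ be the resulting value of $\Delta$ for $G(w,r,n)$. Lemma~\ref{lem:spins} applies to it with the same proof.

\begin{lemma}\label{lem:conditioned}
Under either hypothesis of Proposition~\ref{prop:criterion}, $\Delta^T_{r,n}<0$ for some $r$ and $n$.
\end{lemma}

\begin{proof}
Suppose first that $q\ge2$ is an integer, and condition on the colours of $T$. We evaluate the expectation in Lemma~\ref{lem:spins} by transfer operators along the path. These act on functions of a pair of colours $(c,c')$. They commute with exchanging $c$ and $c'$, and $f_-$ is antisymmetric, so only their action on antisymmetric functions matters. Such functions vanish when $c=c'$.

A vertical edge multiplies by $1+\beta q\one[c=c']$, and so acts as the identity.

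Let $J$ be the averaging operator on functions of one colour. The two copies of a path edge act as $(J+\beta I)\otimes(J+\beta I)$. On antisymmetric functions this equals $\beta(\beta I+P)$, where $P=J\otimes I+I\otimes J$ is the orthogonal projection onto $\{f_-:f\in\mathcal V\}$. So $n$ consecutive edges act as $C_n(P+\alpha_nI)$, where $C_n>0$ does not depend on $q$, and
\[
\alpha_n=\frac{\beta^n}{(1+\beta)^n-\beta^n}\longrightarrow0.
\]

The two copies of an edge from the path to a vertex of $T$ with colour $d$ act as $I+\beta M_d$, where $M_d$ is multiplication by $q(\one[c=d]+\one[c'=d])$. For $f,g\in\mathcal V$ we have
\[
\tfrac12\ip{f_-}{M_dg_-}=\E_c\bigl[(f(d)-f(c))(g(d)-g(c))\bigr]=\ip fg+f(d)g(d).
\]
Under the isometry $f\mapsto f_-/\sqrt2$, the operator $P(I+\beta M_d)P$ is therefore $(1+\beta)I+\beta K_d$. By induction its $r$th power is $(1+\beta)^r(I+z_rK_d)$, where
\[
z_r=\frac{\beta}{1+\beta}(1+\mu+\dots+\mu^{r-1}),\qquad\mu=\frac{1+\beta q}{1+\beta}.
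\]

Now sum the identity of Lemma~\ref{lem:spins} over an orthonormal basis of $\mathcal V$. Using \eqref{eq:trace}, we obtain
\begin{equation}\label{eq:transfer}
C_n^{-(kr+1)}\Delta^T_{r,n}=\sum_{j=0}^{kr+1}c_j(q)\,\alpha_n^j,\qquad c_0(q)=(1+\beta)^{kr}W_w(q,z_r),
\end{equation}
with $c_j(q)$ independent of $n$. The left side is a polynomial in $q$ and the numbers $\alpha_n$ are distinct. By interpolation in $\alpha_n$, each $c_j$ is a polynomial in $q$, and \eqref{eq:transfer} holds for all $q\ge0$.

If $q\ge1$ then $z_r\to\infty$, and the coefficient of $z^k$ in $W_w$ is $\bar F_{H(w)}(q)$. If $q<1$ then $z_r\to1/(1-q)$. In both cases $c_0(q)<0$ for large $r$, and we then take $n$ large.
\end{proof}

\subsection{The unconditioned model}
We use the pendant vertices of \cite[Section 5.1]{H}.

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Take $r,n$ from Lemma~\ref{lem:conditioned}, and form $G$ by attaching $m$ leaves to every vertex $x\in T$ of $G(w,r,n)$. In $\tilde G$, each leaf gives a path of three edges from $x^{(0)}$ to $x^{(1)}$. Since
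\[
(J+\beta I)^3=\bigl((1+\beta)^3-\beta^3\bigr)(J+\alpha_3I),
\]
replacing this path by one edge of weight $\alpha_3$ changes $\Delta$ only by a positive factor. Parallel edges of weights $\beta'$ and $\beta''$ can be replaced by one of weight $\beta'+\beta''+q\beta'\beta''$.

Up to a positive factor, the leaves therefore just raise the weight of the vertical edges at $T$ to some $\beta_m\ge m\alpha_3$. As a polynomial in $\beta_m$, the quantity $\Delta$ has leading term $\Delta^T_{r,n}\beta_m^{|T|}$, because contracting a matching contained in $A$ preserves $\nu(A)$. So $\Delta<0$ for large $m$.
\end{proof}

\section{Construction of counterexamples}\label{sec:constructions}

We now verify the criterion for $0\le q<2$.

\subsection{The range $1\le q<2$}
Let $H$ be a triangle in which each edge has multiplicity $2m$. This is Eulerian, and splitting \eqref{eq:flow} according to the number of colours used gives
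\[
q^2\bar F_H(q)=(q-1)^{6m-1}+3(q-1)^{2m}+q-2.
\]
This tends to $q-2<0$ as $m\to\infty$, so Proposition~\ref{prop:criterion}(i) applies.

\begin{remark}
The posts of Hollom's hypergraph occur in the order $abcacb$ along its post-free path. This word gives the case $m=1$, for which $\bar F_H=q^3-5q^2+10q-7$. The same cubic appears in \cite{ALR}, and its real root is the endpoint $1.43$ of their range.
\end{remark}

\subsection{The range $0<q<1$}
Put $\gamma=1/(1-q)$ and consider the word
\[
w=\bigl((aba)^m(bcb)^m(cac)^m\bigr)^2.
\]
Suppose for the moment that $q\ge3$ is an integer. For a letter $a$, let $\hat a$ be the unit vector in the direction of $\vec\sigma_a$. Then $Q_a=I+\gamma K_{\sigma_a}$ is the orthogonal projection onto $\hat a^\perp$, and $\ip{\hat a}{\hat b}=\gamma$ if $\sigma_a\ne\sigma_b$. Let $R_{ab}$ be the orthogonal projection onto the span of $Q_a\hat b$, which is zero if $\sigma_a=\sigma_b$. Then $Q_aQ_bQ_a=Q_a+(\gamma^2-1)R_{ab}$, and so
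\[
(Q_aQ_bQ_a)^m=Q_a+\lambda R_{ab},\qquad\lambda=\gamma^{2m}-1.
\]
By \eqref{eq:trace}, $W_w(q,\gamma)$ is a polynomial in $\lambda$ of degree at most $6$. Its coefficients do not depend on $m$, and are rational functions of $q$ with no poles outside $\{0,1,2\}$.

The coefficient of $\lambda^6$ is $\E\tr\bigl((R_{ab}R_{bc}R_{ca})^2\bigr)/(q-1)$. The trace vanishes unless the three colours are distinct. In that case the unit vectors along $Q_a\hat b$ and $Q_b\hat c$ have inner product
\[
\frac{\ip{\hat b-\gamma\hat a}{\hat c-\gamma\hat b}}{1-\gamma^2}=-\frac{\gamma^2}{1+\gamma},
\]
and likewise cyclically. The coefficient is therefore
\[
\frac{q-2}{q^2}\Bigl(\frac{\gamma^2}{1+\gamma}\Bigr)^6.
\]
These identities between rational functions persist for $0<q<1$. There this coefficient is negative, and $\gamma>1$, so $\lambda\to\infty$ as $m\to\infty$. Thus Proposition~\ref{prop:criterion}(ii) applies for large $m$.

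\subsection{The arboreal gas}
At $q=0$ we have $\gamma=1$, and the previous argument gives nothing. Instead we use a commutator, on the alphabet $T=\{a,1,\dots,6\}$. Anticommuting variables, which were used to count forests in \cite{CJSSS}, enter through the matrix-tree theorem.

\begin{proposition}\label{prop:forest}
If $w=(a123a)^N(a456a)^N(a321a)^N(a654a)^N$, then
\[
W_w(0,1)=-64N^6+O(N^5).
\]
\end{proposition}

\begin{proof}
Work over the polynomial ring in variables $e_{bc}=e_{cb}$, for distinct $b,c\in T$, and put $e_{bb}=0$. Let $\Lambda$ be the linear functional sending a monomial to $1$ if its edges form a forest, and to $0$ otherwise; a repeated edge counts as a cycle. By \eqref{eq:flow}, $F_H(0)=\Lambda\prod_{bc\in E(H)}(e_{bc}-1)$. On the free module with basis $T$, define $\ip bc=e_{bc}-1$ and $Q_b=I+b\ip b{\cdot\,}$. Expanding the product as in \eqref{eq:trace} shows that
\[
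W_w(0,1)=8-\Lambda\tr\prod_iQ_{w_i}.
\]

The operator $Q_a$ is idempotent, and we may take the trace on its image. This has basis $b'=b+(e_{ab}-1)a$ for $b\in[6]$. The Gram matrix of this basis has no constant term, and its linear term is
\[
\Gamma_{bc}=e_{bc}-e_{ab}-e_{ac}.
\]
In this basis, $Q_aQ_1Q_2Q_3Q_a=I+x\Gamma+(\text{terms of degree at least }2)$, where the non-zero entries of the $6\times6$ matrix $x$ are
\[
x_{11}=x_{22}=x_{33}=1,\qquad x_{12}=x_{23}=-1.
\]
Let $y$ be the corresponding matrix for $4,5,6$. The reversed blocks of $w$ give the transposes $x^{\mathsf T}$ and $y^{\mathsf T}$. Since $\Lambda$ kills all monomials of degree greater than $6$, the binomial theorem shows that $W_w(0,1)$ is a polynomial in $N$ of degree at most $6$. Its coefficient of $N^6$ is obtained by applying $-\Lambda$ to the degree $6$ part of
\begin{equation}\label{eq:exp}
\tr\bigl(e^{x\Gamma}e^{y\Gamma}e^{x^{\mathsf T}\Gamma}e^{y^{\mathsf T}\Gamma}\bigr).
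\end{equation}

Take anticommuting variables $\xi_b,\eta_b$ for $b\in[6]$, put $\xi_a=\eta_a=0$, and substitute $e_{bc}=(\xi_b-\xi_c)(\eta_b-\eta_c)$. For a monomial of degree $6$, the coefficient of $\prod_b\xi_b\eta_b$, which we call the \emph{top coefficient}, is the squared determinant of its reduced incidence matrix. This equals the value of $\Lambda$.

After the substitution, $\Gamma_{bc}$ is the product of the row $(\xi_b,\eta_b)$ and the column $(-\eta_c,\xi_c)^{\mathsf T}$. Moving the last such column to the front of a trace changes its sign. Hence, for $j\ge1$,
\[
\tr(x_1\Gamma\cdots x_j\Gamma)=-\tr\bigl(A(x_1)\cdots A(x_j)\bigr),\qquad
A(x)=\begin{pmatrix}\xi^{\mathsf T}x^{\mathsf T}\eta&-\eta^{\mathsf T}x\eta\\ \xi^{\mathsf T}x\xi&\xi^{\mathsf T}x\eta\end{pmatrix}.
\]
By \eqref{eq:exp}, we need the top coefficient of $\tr\bigl(e^{A(x)}e^{A(y)}e^{A(x^{\mathsf T})}e^{A(y^{\mathsf T})}\bigr)$.

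Take $(\xi_2,\ \xi_1-\xi_3,\ \xi_1-\xi_2+\xi_3)/\sqrt2$ as new variables $\xi_1,\xi_2,\xi_3$, and do the same for $\eta$ and for the indices $4,5,6$. Each change has squared determinant $1/2$, so the old top coefficient is $1/4$ of the new one. In the new variables $A(x)=\ell I+B$ and $A(x^{\mathsf T})=\ell I-B$, where
\[
\ell=\sum_{i=1}^3\xi_i\eta_i,\qquad
B=\begin{pmatrix}-\omega&-2\eta_1\eta_2\\2\xi_1\xi_2&\omega\end{pmatrix},\qquad
\omega=\xi_1\eta_2-\xi_2\eta_1.
\]
Put $\tau=\xi_1\eta_1\xi_2\eta_2$. Then $\omega^2=2\tau$, the off-diagonal entries of $B$ have product $4\tau$, and all other products of two entries of $B$ vanish, apart from $\pm\omega^2$. It follows that $B^2=6\tau I$, and that $BYB=-2\tau Y$ for every traceless matrix $Y$ with even entries. For such $Y$ we get $e^BYe^{-B}=(1+8\tau)Y+BY-YB$. Using primes for the objects belonging to $y$, we deduce that
\[
\tr\bigl(e^Be^{B'}e^{-B}e^{-B'}\bigr)=2+8\tau\tr\bigl(B'e^{-B'}\bigr)=2-96\tau\tau'.
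\]
The top coefficient of $e^{2\ell+2\ell'}(2-96\tau\tau')$ is $2\cdot2^6-96\cdot2^2=-256$, and dividing by $4$ gives the result.
\end{proof}

So Proposition~\ref{prop:criterion}(ii) applies at $q=0$ as well.

\section{Four-regular graphs}\label{sec:regular}

The remaining counterexamples come from the following result.

\begin{proposition}\label{prop:regular}
If $2<q<3+\sqrt3$ and $q$ is not an integer, then $F_H(q)<0$ for some $4$-regular multigraph $H$.
\end{proposition}

Flow polynomials are multiplicative over components, so $H$ may be taken to be connected, and then Proposition~\ref{prop:criterion}(i) applies.

Take $n$ labelled vertices, each with four labelled half-edges. Let $A_n$ be the sum of $F_H(q)$ over all perfect matchings of the half-edges, with $A_0=1$, and put $B_n=(-4q)^{-n}A_n/n!$. We will show that $B_n$ has the sign of $-\sin\pi q$ for all large $n$. Then $A_n$ alternates in sign, which proves the proposition.

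We recover $B_n$ from the discontinuities of a function with asymptotic series $\sum B_nt^n$. This is the dispersion-relation method of Bender and Wu \cite{BW}. A related large-order problem for the cubic Potts field theory was studied non-rigorously in \cite{HRW}.

\subsection{An integral representation}
Let $g$ be a standard Gaussian, let $Z$ be a centred Gaussian of variance $1/q$, and define the formal power series
\[
\Psi(t,x)=\sum_{j\ge0}\frac{(-t/4)^j}{j!}\,\E(x+ig)^{4j}.
\]
Then, coefficient by coefficient,
\begin{equation}\label{eq:formal}
\sum_{n\ge0}B_nt^n=\E\,\Psi(t,Z)^q.
\end{equation}
Indeed, for an integer $q$ the right side is the formal expansion of $\E\exp(-\frac t4\sum_{c=1}^qm_c^4)$, where $m_c=Z+ig_c$ and the $g_c$ are independent copies of $g$. Since $\E m_cm_d=-(q\one[c=d]-1)/q$, Wick's formula and \eqref{eq:flow} give $\E(\sum_cm_c^4)^n=q^{-n}A_n$. Each coefficient on either side of \eqref{eq:formal} is a Laurent polynomial in $q$, so the identity holds for all $q>0$.

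For $t=|t|e^{i\theta}$ with $|\theta|<3\pi/2$, define
\[
\varphi(t,\xi)=\frac1{\sqrt{2\pi t}}\int_{e^{i\theta/3}\R}\exp\Bigl(-\frac{y^2/2+y^4/4-i\xi y}{t}\Bigr)\,dy.
\]
This is analytic in $t$, and is entire and even in $\xi$. Put
\[
X(s)=s-s^3,\qquad S(s)=\tfrac12s^2-\tfrac34s^4,\qquad\kappa=\theta/3.
\]
The substitution $y=is+\sqrt t\,v$ gives $\varphi(t,X(s))=e^{-S(s)/t}h(t,s)$, where
\[
h(t,s)=\frac1{\sqrt{2\pi}}\int_{e^{-i\theta/6}\R}\exp\Bigl(-\tfrac12(1-3s^2)v^2-i\sqrt t\,sv^3-\tfrac14tv^4\Bigr)\,dv.
\]
On this line $\sqrt t\,v^3$ is real. By considering a discriminant, we see that the real part of the exponent is at most $-c|v|^2$, for some $c>0$, whenever $s$ lies in
\[
\Omega_\theta=\bigl\{s:\ 2(\Im s)^2<\cos\kappa\cdot\Re\bigl(e^{-i\kappa}(1-3s^2)\bigr)\bigr\}.
\]
This set is open and star-shaped about $0$. By dominated convergence, $h(t,s)\to(1-3s^2)^{-1/2}$ as $|t|\to0$, locally uniformly in $(\theta,s)$ with $s\in\Omega_\theta$. For small $t$ we may thus define $\varphi^q=e^{-qS/t}h^q$ on compact subsets of $\Omega_\theta$, taking the branch close to $1$ at $s=0$. It satisfies
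\begin{equation}\label{eq:size}
|\varphi(t,X(s))^q|\asymp e^{-q\Re(S(s)/t)}.
\end{equation}

For $0\le\theta\le\pi$ let
\[
s_\theta=\sqrt{\tfrac13\cos\kappa}\;e^{i(\pi/6+\kappa)}.
\]
The condition $s_\theta\in\Omega_\theta$ reduces to $\frac74+\frac12\cos(\frac\pi3+2\kappa)<3\cos\kappa$. This holds, as the left side is at most $2$ for $\kappa\le\pi/6$, and less than $3/2$ for $\pi/6<\kappa\le\pi/3$. For $s$ on the segment from $0$ to $s_\theta$ we have
\begin{equation}\label{eq:action}
\Re\bigl(e^{-i\theta}S(s)\bigr)=\cos(\tfrac\pi3-\kappa)\bigl(\tfrac12|s|^2+\tfrac34|s|^4\bigr).
\end{equation}
Since $\cos(\frac\pi3-\kappa)\cos\kappa\ge\frac12$, it follows that
\begin{equation}\label{eq:endpoint}
\Re\bigl(e^{-i\theta}S(s_\theta)\bigr)>\tfrac1{12}.
\end{equation}

Fix a large integer $L$, and put $\theta_j=j\pi/L$ for $0\le j\le L$. For small $t$ with $\arg t\in[0,\pi]$ and $|\arg t-\theta_j|\le\pi/(2L)$, define
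\[
I_j(t)=\sqrt{\frac q{2\pi t}}\int_{-s_{\theta_j}}^{s_{\theta_j}}\varphi(t,X(s))^qX'(s)\,ds.
\]
By compactness, if $L$ is large then the segment of integration lies in $\Omega_{\arg t}$, and $\Re(S(s)/t)\ge c|s|^2/|t|$ on it.

\begin{lemma}\label{lem:expansion}
For every $K$, we have $I_j(t)=\sum_{n<K}B_nt^n+O(|t|^K)$.
\end{lemma}

\begin{proof}
Put $x=X(s)/\sqrt t$. By \eqref{eq:size}, the part of the contour with $|x|>|t|^{-1/8}$ contributes less than any power of $|t|$. On the rest, the substitution $y=\sqrt t(v+ix)$ gives
\[
e^{x^2/2}\varphi(t,\sqrt t\,x)=\frac1{\sqrt{2\pi}}\int_{e^{-i\theta/6}\R}e^{-v^2/2-t(v+ix)^4/4}\,dv,\qquad\theta=\arg t.
\]
On this line $\Re v^2\ge|v|^2/2$ and $\Re(tv^4)\ge|t||v|^4/2$, so $\Re(t(v+ix)^4)$ is bounded below. By Taylor's theorem, the right side is the sum of the first $K$ terms of $\Psi(t,x)$, with error $O(|t|^K(1+|x|)^{4K})$. It is $1+o(1)$, so the same holds for the $q$th powers.

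Finally, $\arg s_\theta-\theta/2\in[0,\pi/6]$, so this part of the contour lies within an angle $\pi/5$ of the real $x$-axis. Integrating powers of $x$ against $\sqrt{q/2\pi}\,e^{-qx^2/2}$ along it gives the moments of $Z$, up to errors smaller than any power of $|t|$. Now apply \eqref{eq:formal}.
\end{proof}

Define $I$ on a small punctured disc by using the $I_j$ in the upper half-plane, and setting $I(\bar t)=\overline{I(t)}$. It is analytic except for jumps across finitely many rays. Call a jump \emph{negligible} if it is $O(e^{-R/|t|})$ for some $R>q/12$.

The difference $I_{j+1}-I_j$ is twice the integral of the same integrand from $s_{\theta_j}$ to $s_{\theta_{j+1}}$. For large $L$ it is negligible, by \eqref{eq:size} and \eqref{eq:endpoint}. Only the two halves of the real axis remain.

\subsection{The negative axis}
This is where the bound on $q$ is needed.

\begin{claim}\label{claim:negative}
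If $2<q<3+\sqrt3$, then the jump of $I$ across the negative axis is negligible.
\end{claim}

\begin{proof}
Let $M=1/|t|$, and write $\varphi_\pm$ for $\varphi$ at $\arg t=\pm\pi$. Substituting $y=iz$ gives
\[
\varphi_\pm(\xi)=\sqrt{\frac M{2\pi}}\int_{e^{\mp i\pi/6}\R}e^{M(\xi z-z^2/2+z^4/4)}\,dz.
\]
Hence $\varphi_-(\xi)-\varphi_+(\xi)=D(\xi)+D(-\xi)$, where $D(\xi)$ is the same integral taken from $e^{-i\pi/6}\infty$ to $e^{i\pi/6}\infty$.

For $b\ge1$, we may move the contour of $D$ to the hyperbola $z=\sqrt{b^2+y^2}+iy$, $y\in\R$. If $\Re\xi\le0$, then on this hyperbola
\[
\Re(\xi z-z^2/2+z^4/4)\le b\Re\xi-y\Im\xi-b^2/2+b^4/4-b^2y^2.
\]
Integrating over $y$, we find that for $\Re\xi\le0$,
\begin{equation}\label{eq:D}
|D(\xi)|\le e^{ME_b(\xi)},\qquad E_b(\xi)=b\Re\xi-\frac{b^2}2+\frac{b^4}4+\frac{(\Im\xi)^2}{4b^2}.
\end{equation}

We have $s_\pi=i/\sqrt6$, and the jump is a constant times $\sqrt M\int(\varphi_-^q-\varphi_+^q)X'(s)\,ds$ over the segment $[-s_\pi,s_\pi]$. This segment lies in both $\Omega_\pi$ and $\Omega_{-\pi}$, so $\varphi_-/\varphi_+\to1$ uniformly on it. Therefore, with $\xi=X(s)$,
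\[
\varphi_-^q-\varphi_+^q=q\varphi_+^{q-1}\bigl(D(\xi)+D(-\xi)\bigr)+O\bigl(e^{M((q-2)S(s)+2E_1(\xi))}\bigr).
\]
For $s=iy$ with $y^2\le1/6$, the exponent in the error term satisfies
\[
(q-2)S+2E_1\le-\tfrac12+\bigl(\tfrac{49}{72}-\tfrac{q-2}2\bigr)y^2.
\]
This is less than $-1/3$ for $q\ge2$, and at most $-1/2$ for $q\ge4$. So it is less than $-q/12$ throughout our range, and the error term is negligible.

By evenness, it remains to bound $\int\varphi_+^{q-1}D(X(s))X'(s)\,ds$. Put
\[
q_*=3+\sqrt3,\qquad a=\sqrt{(2-\sqrt3)/3},\qquad b=(q_*-1)a=\sqrt{(2+\sqrt3)/3},
\]
and deform the contour to the two segments $s=-a+d$, where $d=\tau(a\pm i/\sqrt6)$ and $0\le\tau\le1$. The set $\Omega_\pi$ contains every point $x+iy$ with $3x^2+5y^2+6\sqrt3|xy|<1$. On the new contour, this expression equals
\[
(2-\sqrt3)(1-\tau)^2+\tfrac56\tau^2+(3-\sqrt3)\tau(1-\tau)<1,
\]
so the deformation is allowed. There we also have $\Re X(s)\le0$ and $(\Im X(s))^2\le\frac{49}{216}\tau^2$, so the last term of $E_b$ is at most $\tau^2/20$. By \eqref{eq:size} and \eqref{eq:D}, it suffices to show that
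\[
\Phi(q):=(q-1)\Re S(s)+E_b(X(s))+q/12
\]
is negative at every point of this compact contour.

The function $\Phi$ is affine in $q$. As $-b^2/2+b^4/4=-(5+2\sqrt3)/36<-1/5$, we have $\Phi(1)<-\frac15+\frac1{20}+\frac1{12}<0$. Next, $(S+aX)'(s)=(s+a)(1-3s^2)$, and so
\[
(S+aX)(s)=-\tfrac12a^2+\tfrac14a^4+\tfrac12(1-3a^2)d^2+2ad^3-\tfrac34d^4.
\]
The last three terms have real part at most $-0.028\tau^2-0.073\tau^3+0.041\tau^4\le-0.028\tau^2$. Moreover,
\[
(q_*-1)\bigl(-\tfrac12a^2+\tfrac14a^4\bigr)-\tfrac12b^2+\tfrac14b^4=-\frac{4+\sqrt3}{36}-\frac{5+2\sqrt3}{36}=-\frac{q_*}{12}.
\]
Thus $\Phi(q_*)\le-0.028(q_*-1)\tau^2+\tau^2/20\le0$. Hence $\Phi(q)<0$ for $1\le q<q_*$.
\end{proof}

\subsection{The positive axis}
This is where it matters that $q$ is not an integer.

\begin{claim}\label{claim:positive}
If $q$ is not an integer, then for all small $t>0$ the number $\Im I_0(t)$ has the sign of $-\sin\pi q$, and $|\Im I_0(t)|\ge e^{-(q/12+o(1))/t}$.
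\end{claim}

\begin{proof}
By a theorem of P\'olya \cite{Pol}, the Fourier transform of $e^{-Ay^4-By^2}$, for $A>0$ and real $B$, has only real zeros. As $\varphi(t,\cdot)$ is even and of order less than $2$, it equals $\varphi(t,0)\prod_j(1-\xi^2/z_j^2)$, where $0<z_1\le z_2\le\cdots$. In particular, $|\varphi|$ increases with $|\Im\xi|$.

The map $X$ takes the segment $(0,s_0]$ into the upper half-plane, and $\Re X(s_0)=1/2$. We may therefore integrate $\varphi^q\,d\xi$ along the upper side of $[0,1/2]$ and then vertically up to $X(s_0)$. On the vertical part, $|\varphi|\le|\varphi(t,X(s_0))|=O(e^{-1/(8t)})$, by \eqref{eq:size} and \eqref{eq:action}. So
\begin{equation}\label{eq:real}
I_0(t)=2\sqrt{\frac q{2\pi t}}\Bigl(\int_0^{1/2}\varphi(t,\xi+i0)^q\,d\xi+O(e^{-q/(8t)})\Bigr).
\end{equation}

We now locate $z_1$ and $z_2$. Let $\xi_*=X(1/\sqrt3)=2/(3\sqrt3)<1/2$. If $0\le\xi\le\xi_*$ and $v\in\R$, then there is a unique $\rho(v)\in[0,1/\sqrt3]$ with $\rho(1+v^2)-\rho^3=\xi$. On the contour $y=v+i\rho(v)$, the integrand defining $\varphi$ is positive and even in $v$. As $\rho$ is even too, we get $\varphi(t,\xi)>0$. Thus $z_1>\xi_*$.

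Next, use the contour $y=v+i/\sqrt3$ and write $\xi=\xi_*+t^{2/3}\eta$. After rescaling $v$ by $t^{1/3}$, we obtain
\begin{equation}\label{eq:airy}
\varphi(t,\xi)=\frac{t^{-1/6}}{\sqrt{2\pi}}\exp\Bigl(-\frac1{12t}-\frac{\eta}{\sqrt3\,t^{1/3}}\Bigr)\int_\R\exp\Bigl(-\frac{iv^3}{\sqrt3}+i\eta v-\frac{t^{1/3}v^4}4\Bigr)\,dv.
\end{equation}
For real $\eta$, the integral is $O(t^{-1/12})$ uniformly. Rotating both halves of the contour by $\pi/12$ into the lower half-plane shows that it converges to $2\pi\,3^{-1/6}\Ai(-3^{-1/6}\eta)$ as $t\to0$, locally uniformly in $\eta\in\mathbb C$. The zeros $0<\eta_1<\eta_2<\cdots$ of this limit are simple. By Hurwitz's theorem, $z_j=\xi_*+t^{2/3}(\eta_j+o(1))$ for $j=1,2$.

The integrand in \eqref{eq:real} is real on $[0,z_1]$, and equals $e^{-i\pi q}|\varphi|^q$ on $[z_1,z_2]$. Fix $\eta'\in(\eta_1,\eta_2)$. By \eqref{eq:airy}, there are constants $c,C>0$ such that
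\begin{align*}
\int_{z_1}^{z_2}|\varphi|^q\,d\xi&\ge ct^{C}\exp\Bigl(-\frac q{12t}-\frac{q\eta'}{\sqrt3\,t^{1/3}}\Bigr),\\
\int_{z_2}^{1/2}|\varphi|^q\,d\xi&\le Ct^{-C}\exp\Bigl(-\frac q{12t}-\frac{q(\eta_2-o(1))}{\sqrt3\,t^{1/3}}\Bigr).
\end{align*}
So the imaginary part of the bracket in \eqref{eq:real} is $(-\sin\pi q+o(1))\int_{z_1}^{z_2}|\varphi|^q\,d\xi$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Fix a small $\varepsilon>0$. Apply Cauchy's theorem to $I(t)t^{-n-1}$ on each sector of the annulus $\varepsilon'\le|t|\le\varepsilon$, add the results, and let $\varepsilon'\to0$. By Lemma~\ref{lem:expansion}, the integral over the inner circle tends to $2\pi iB_n$. The outer circle contributes $O(\varepsilon^{-n})$. By Claim~\ref{claim:negative}, all jumps other than that on the positive axis are negligible. Hence, for some $R>q/12$,
\[
B_n=\frac1\pi\int_0^\varepsilon\Im I_0(t)\,t^{-n-1}\,dt+O(n!\,R^{-n}).
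\]
By Claim~\ref{claim:positive}, the integral has the sign of $-\sin\pi q$, and has absolute value at least $n!\,(q/12+o(1))^{-n}$. It therefore dominates the error term, and $B_n$ has constant sign for large $n$, as required.
\end{proof}

Together with Section~\ref{sec:constructions}, this proves the negative half of Theorem~\ref{thm:main}.

\section{Positive results}\label{sec:positive}

We use sums and differences of spins in the manner of Ginibre \cite{Gin}. The new point is a choice of functions which is compatible with the vertical edges.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Identify the set of colours with the disjoint union of the groups $C_1=\mathbb Z_2^a$ and $C_2=\mathbb Z_2^b$, whose zeros we call $0_1$ and $0_2$. Extend each character of $C_i$, including the trivial one, by zero to the other group. Consider the following family of functions of a pair of colours:
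\[
\mathcal F=\{\chi_+,\ \chi_-:\chi\text{ a character of }C_1\}\cup\{\chi_+,\ -\chi_-:\chi\text{ a character of }C_2\}.
\]
The group $\mathcal G=C_1\times C_2\times\mathbb Z_2$ acts on pairs $(c,c')$. The factor $C_i$ translates those coordinates which lie in $C_i$, and the last factor exchanges the coordinates. Under this action, each member of $\mathcal F$ is multiplied by a character of $\mathcal G$.

Every orbit contains a pair of one of the forms
\[
(0_1,c')\text{ with }c'\in C_1,\qquad(0_1,0_2),\qquad(c,0_2)\text{ with }c\in C_2.
\]
At each of these pairs, every member of $\mathcal F$ is non-negative, as characters take the values $\pm1$ on their own group. Hence any product of members of $\mathcal F$ has non-negative sum over every orbit: either it transforms by a non-trivial character and the sum is zero, or it is constant on the orbit. The factor $1+\beta_eq\one[c=c']$ of a vertical edge is positive and $\mathcal G$-invariant, so the same is true after multiplying by it.

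Now let $e=\{x_1,\dots,x_k\}$ be an edge of $G$. Its two copies contribute $\exp(J_e(\delta_{e^{(0)}}+\delta_{e^{(1)}}))$ to the product in Lemma~\ref{lem:spins}, where $J_e=\log(1+\beta_eq^{k-1})\ge0$. Orthogonality of characters gives
\[
\one[c_1=\dots=c_k]=\sum_{i=1}^2|C_i|^{1-k}\sum_{\chi_1\cdots\chi_k=1}\ \prod_{j=1}^k\chi_j(c_j),
\]
where the inner sum is over characters of $C_i$. Furthermore,
\[
\prod_j\chi_j(c_j)+\prod_j\chi_j(c_j')=2^{1-k}\sum_{\substack{U\subseteq[k]\\|U|\text{ even}}}\ \prod_{j\in U}(\chi_j)_-(c_j,c_j')\prod_{j\notin U}(\chi_j)_+(c_j,c_j').
\]
As $|U|$ is even, the minus signs in the definition of $\mathcal F$ cancel. So $\delta_{e^{(0)}}+\delta_{e^{(1)}}$ is a polynomial, with non-negative coefficients, in members of $\mathcal F$ evaluated at the vertices of $e$.

Apply Lemma~\ref{lem:spins} with $f$ the trivial character of $C_1$, so that $f_-\in\mathcal F$ and $\Var(f)>0$. Expand all the exponentials as power series. The expectation of each resulting term factorises over the vertices of $G$, and we have shown that each factor is non-negative. Hence $\Delta\ge0$.
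\end{proof}

Since $2=1+1$, $3=2+1$ and $4=2+2$, this also completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

We have determined the cluster weights $q<3+\sqrt3$ for which the bunkbed conjecture holds, but we have not been able to treat all larger $q$. Among the integers, the first value not covered by Theorem~\ref{thm:positive} is $7$.

\begin{question}
Does $\BBC(q,\beta,G)$ hold for all integers $q\ge2$, all $\beta>0$ and all graphs $G$?
\end{question}

Proposition~\ref{prop:criterion} cannot give a negative answer, since at integers the flow polynomial counts nowhere-zero flows. For other values of $q>1$, it shows that a proof of the bunkbed inequality would also prove that $F_H(q)\ge0$ for every Eulerian multigraph $H$. We do not know this for any non-integer $q$, although Jacobsen and Salas \cite{JS} conjectured that bridgeless graphs have positive flow polynomials for all real $q\ge6$. It is therefore not clear whether the threshold in Theorem~\ref{thm:main} belongs to the problem or only to our proof.

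\begin{question}
Is there a non-integer $q$ such that $\BBC(q,\beta,G)$ holds for all $\beta>0$ and all graphs $G$?
\end{question}

\end{document}
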